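# A uniform dimension theorem for Liouville Brownian motion, and its thick-point spectrum up to criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson computed the Hausdorff dimension of the set of times that subcritical Liouville Brownian motion spends in the α-thick points of the Gaussian free field, for each fixed α ∈ [0,2). We prove an exact dimension formula that holds simultaneously for all α and all subsets of these time sets. It comes from an analogue of Kaufman's theorem: for every γ ∈ (0,2), almost surely, the process multiplies the dimension of every set of times by $d_\gamma$, when the image is measured in the Liouville quantum gravity metric. We also extend Jackson's formula to all α ∈ [−2,2] simultaneously, to packing dimension, and to the critical case γ = 2.

## 1. Results

Let $h$ be a whole-plane Gaussian free field (GFF) with circle averages $h_r(z)$, normalised by $h_1(0)=0$. Bounded domains are discussed at the end of Section 2. Let $\underline\alpha(z)$ and $\overline\alpha(z)$ be the lower and upper limits of $h_r(z)/\log(1/r)$ as $r\to0$. The set of α-thick points is $\mathcal T_\alpha=\{\underline\alpha=\overline\alpha=\alpha\}$.

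Fix $\gamma\in(0,2]$. Let $M$ be the γ-Liouville measure and $X$ an independent planar Brownian motion, with law $P_x$ when started from $x$. Let $F$ be the additive functional of $X$ with Revuz measure $M$. Liouville Brownian motion is $Z_t=X_{F^{-1}(t)}$; see [B15, GRV] for γ < 2 and [RV] for γ = 2.

We call a starting point $x$ *admissible* if $\int\log^+(1/|x-y|)\,M(dy)<\infty$. For γ < 2 every point is admissible. For γ = 2, Lebesgue-almost every point and $M$-almost every point is admissible.

For γ < 2, let $D$ be the Liouville quantum gravity (LQG) metric [DDDF, GM], $\mathcal B(x,s)$ its balls, and $d=d_\gamma$ its dimension. Dimensions with respect to $D$ are written $\dim^D$; all others are Euclidean. Put
$$\beta(\alpha)=2+\tfrac{\gamma^2}{2}-\alpha\gamma .$$

### Previously known results

For fixed $\alpha,\gamma\in[0,2)$, almost surely,
$$\dim_H Z^{-1}(\mathcal T_\alpha)=\frac{2-\alpha^2/2}{\beta(\alpha)}=\frac{1-\alpha^2/4}{1-\alpha\gamma/2+\gamma^2/4}.\tag{1}$$
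The upper bound is due to Berestycki [B15] and the lower bound to Jackson [J]. (The introduction of the 2014 preprint of [J] misprints $\gamma^2/4$ as $\gamma^2/2$.) The closest later results are the following.

- Bertacco [Be] computed the Euclidean lower singularity spectrum of the subcritical process.
- Gwynne and Pfeffer [GP] computed $\dim_H^D A$ and $\dim_H^D(A\cap\mathcal T_\alpha)$ for fixed α and for Borel sets $A$ independent of $h$.
- Ang, Falconet and Sun [AFS] showed that $D$-balls have volume $s^{d+o(1)}$. They also showed that, for a deterministic centre $x$, the exit time of $\mathcal B(x,s)$ is $s^{d+o(1)}$ in probability.
- For the single value $\gamma=\sqrt{8/3}$, Andres, Kajino, Kavvadias and Miller [AKKM] proved exit-time and heat-kernel bounds at all points simultaneously, with polylogarithmic errors.

### New results

In each theorem, the assertion holds for almost every $h$ and every admissible $x$. The symbol $\dim$ denotes either Hausdorff or packing dimension, the same on both sides of a formula.

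**Theorem 1 (uniform dimension theorem).** Let $\gamma\in(0,2)$. The following hold on a single event of $P_x$-probability one.

(i) For every $E\subset[0,\infty)$,
$$\dim^D Z(E)=d\,\dim E .$$

(ii) For every $\alpha\in[-2,2]$ and every $E\subset Z^{-1}(\mathcal T_\alpha)$,
$$\dim Z(E)=\beta(\alpha)\dim E .$$
More generally, if $-2\le a\le\underline\alpha\le\overline\alpha\le b\le2$ on $Z(E)$, then $\beta(b)\dim E\le\dim Z(E)\le\beta(a)\dim E$.

The set $E$ may depend on the field and the path in any way. Part (i) is the LQG counterpart of Kaufman's dimension-doubling theorem [K].

**Theorem 2 (the full spectrum, including criticality).** Let $\gamma\in(0,2]$. Then $P_x$-almost surely, for all $\alpha\in[-2,2]$ and all nonempty open intervals $J\subset(0,\infty)$, the set $J\cap Z^{-1}(\mathcal T_\alpha)$ is nonempty and
$$\dim\big(J\cap Z^{-1}(\mathcal T_\alpha)\big)=\begin{cases}\dfrac{2-\alpha^2/2}{\beta(\alpha)},&\gamma<2,\\[2ex] \dfrac{2+\alpha}{4},&\gamma=2.\end{cases}$$

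**Theorem 3 (arbitrary targets).** Let $\gamma\in(0,2)$. For every Borel set $A\subset\mathbb C$, which may depend on $h$, we have $P_x$-almost surely
$$\dim_H Z^{-1}(A)=\frac{\dim_H^D A}{d}.$$

For example, the time spent on a given nontrivial LQG geodesic has dimension $1/d$. Taking $A=\mathcal T_\alpha$ and using [GP] recovers (1).

**Theorem 4 (uniform speed).** Let $\gamma\in(0,2)$, $\varepsilon>0$ and $T,R<\infty$.

(i) $P_x$-almost surely, for all sufficiently small $u$ and all $t\le T$,
$$u^{1/d+\varepsilon}\le\sup_{0\le v\le u}D(Z_t,Z_{t+v})\le u^{1/d-\varepsilon}.$$

(ii) For all sufficiently small $s$ and all $|y|\le R$, the exit time τ of $Z$ from $\mathcal B(y,s)$ satisfies $s^{d+\varepsilon}\le E_y\tau\le s^{d-\varepsilon}$.

To my knowledge these theorems are new, apart from the special case (1) and the following overlap. At $\gamma=\sqrt{8/3}$, the estimates of [AKKM] are sharper than Theorem 4, and could also serve as the input to Theorem 1(i). Theorems 1, 3 and 4 are not claimed for γ = 2.

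The proofs compare both the clock and the metric with the weight
$$w(z,r)=r^{2+\gamma^2/2}e^{\gamma h_r(z)}.$$
We bound the clock from below by $w$ on *every* short time interval, whereas [J] works at almost every time for an auxiliary measure. We bound $D(x,y)^d$ from above by the values of $w$ at the two endpoints $x,y$. Together these two one-sided bounds give the sharp Hölder exponent of $Z$.

## 2. Notation and quoted facts

We write $B(z,r)$ for Euclidean discs, $\mathbb P,\mathbb E$ for the law of $h$, and $L=\log(1/r)$. Packing dimension is $\dim_PA=\inf\sup_i\overline{\dim}_BA_i$, the infimum being over countable covers $(A_i)$ of $A$.

An *$n$-interval* is a time interval $I=[j4^{-n},(j+1)4^{-n}]$, and $x_I=X_{\min I}$. We use Lévy's modulus of continuity: on a bounded time range, $X$ oscillates by $O(r\sqrt L)$ on intervals of length $r^2$.

A statement about the field holds *for small $r$* if, for almost every $h$ and every $R$, it holds for all $r\le r_0$ and all $|x|\le R$. Here $r_0>0$ may depend on $h$, $R$ and the fixed parameters. Only countably many parameter values are needed, so we discard one null set of fields. In statements about $P_x$, the field is fixed outside this null set.

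**(F1) The field** (see [DS] and [AFS, §2]). Circle averages are jointly continuous, and $h(z+r\,\cdot)-h_r(z)$ has the law of $h$. For $r<\ell$, the increment $h_r(z)-h_\ell(z)$ is centred Gaussian with variance $\log(\ell/r)$. It is uncorrelated with the integral of $h$ against any finite-energy signed measure of mass zero carried by $\overline{B(z,r)}$, or by $\mathbb C\setminus B(z,\ell)$. This is because its logarithmic potential is constant on each of these sets.

**(F2) The measure.** Let $c_\delta=1$ if γ < 2, and $c_\delta=\sqrt{\log(1/\delta)}$ if γ = 2. Then $c_\delta\delta^{\gamma^2/2}e^{\gamma h_\delta(z)}dz\to M$ vaguely in probability. The measure $M$ is Radon with full support, $\mathbb E M(B(0,1))^q<\infty$ for $0<q<1$, and $M$-almost every point is admissible. For γ < 2 one also has $M(B(z,r))\le Cr^c$ locally uniformly, for some $c>0$.

For γ < 2 see [DS, B17, GRV]. For γ = 2 see [DRSV] and the results of Huang–Rhodes–Vargas and Junnila–Saksman stated in [P, §2]; admissibility is proved in [RV].

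**(F3) The metric** (γ < 2; [GM] and [DFGPS, Proposition 3.1]). The metric $D$ is a length metric inducing the Euclidean topology. Let $V$ be open and connected, and let $K_1,K_2\subset V$ be disjoint compact connected sets that are not singletons. Let $D_{z,r}$ be the infimum of the $D$-lengths of paths from $z+rK_1$ to $z+rK_2$ in $z+rV$. For every $p>0$, uniformly in $z$, $r$ and $K\ge1$,
$$\mathbb P\big(D_{z,r}/w(z,r)^{1/d}\notin[K^{-1},K]\big)\le C_pK^{-p}.$$

**(F4) Volumes** (γ < 2; [AFS, Theorem 1.1]). Almost surely, for every $R$ and $p<d$,
$$\sup_{|z|\le R,\ 0<s<1}s^{-p}M(\mathcal B(z,s))<\infty.$$

**(F5) Additive functionals** ([FOT, Ch. 5], [RY, Ch. X]). Put
$$\Phi(x,y)=1+\log^+\frac1{|x-y|},\qquad U(\nu)=\sup_x\int\Phi(x,y)\,\nu(dy).$$
A measure with $U(\nu)<\infty$ has a positive continuous additive functional $A^\nu$, defined under every $P_x$. With $p_t$ the Brownian transition density, it satisfies
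$$E_x\int_0^\infty f(t,X_t)\,dA^\nu_t=\int_0^\infty\!\!\int f(t,y)p_t(x,y)\,\nu(dy)\,dt\qquad(f\ge0).$$
Moreover $dA_t^{g\nu}=g(X_t)\,dA_t^\nu$ for bounded $g\ge0$. By recurrence, $A^\nu_\infty=\infty$ if $\nu\ne0$. Since $\int_0^Tp_t\,dt\le C_T\Phi$, Kac's moment formula gives
$$E_xA^\nu_t\le C_TU(\nu),\qquad E_x(A_t^\nu)^n\le n!\,\big(C_TU(\nu)\big)^{n-1}E_xA^\nu_t\qquad(t\le T).\tag{2}$$

We need two elementary bounds on $U$. First, if $\nu(B(z,\rho))\le K\rho^c$ for all $z$ and all $\rho\le1$, and $\nu(\mathbb C)\le m\le1/2$, then
$$U(\nu)\le m+\int_0^1\min(m,K\rho^c)\frac{d\rho}{\rho}\le C_{K,c}\,m\log\frac1m.\tag{3}$$
Second, for a finite measure μ and the closed set $S=\{z:\int\Phi(z,y)\mu(dy)\le K\}$,
$$U(\mu|_S)\le2K.\tag{4}$$
Indeed, if $z\in S$ is nearest to $x$, then $|z-y|\le2|x-y|$ for $y\in S$, so $\Phi(x,y)\le2\Phi(z,y)$.

By (F2) and (4), $M$ is a countable sum of measures with finite $U$. The clock $F=A^M$ is the sum of their functionals. From an admissible starting point it is finite and continuous, and it tends to infinity. It is strictly increasing, as Proposition 8 also shows.

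**Bounded domains.** On a bounded simply connected domain, $h$ is a zero-boundary GFF plus a harmonic function. Removing the harmonic function does not change thick points. Locally it changes $M$, $dF$ and $D$ by factors bounded above and below. The variance normalisation in [J] multiplies $dF$ by one more such factor. Hence Theorems 1 and 2 also hold in the setting of [J], for times before the exit from the domain. The same decomposition transfers (F2) from the zero-boundary field to $h$.

## 3. Estimates for the field

In Sections 3 and 4, $\gamma\in(0,2]$. The first lemma uses standard first-moment arguments; compare [HMP].

**Lemma 5.** For each $\varepsilon>0$ there is a deterministic $\eta>0$ such that (a) and (b) hold for small $r$.

(a) $|h_r(x)|\le(2+\varepsilon)L$.

(b) If $|x-y|\le r^{1-\eta}$ and $r^{1+\eta}\le\rho\le r^{1-\eta}$, then
$$|h_\rho(y)-h_r(x)|\le\varepsilon L,\qquad r^\varepsilon\le\frac{w(y,\rho)}{w(x,r)}\le r^{-\varepsilon}.$$

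(c) Almost surely, $\dim_P\mathcal T_\alpha\le2-\alpha^2/2$ for all $\alpha\in[-2,2]$.

*Proof.* Let $\Lambda_n=2^{-n}\mathbb Z^2\cap B(0,R+3)$. The variable
$$\sup\{|h_\rho(x)-h_{2^{-n}}(z)|:\ |x-z|\le2^{-n},\ 2^{-n}\le\rho\le2^{1-n}\}$$
has a law independent of $(z,n)$, and has a Gaussian tail by the Borell–TIS inequality. By Borel–Cantelli it is at most $n^{2/3}$ for all large $n$ and all $z\in\Lambda_n$. It therefore suffices to consider grid points.

For $a\ge0$, the expected number of $z\in\Lambda_n$ with $|h_{2^{-n}}(z)|\ge an\log2$ is at most $2^{n(2-a^2/2+o(1))}$. Taking $a>2$ proves (a).

By Markov's inequality and Borel–Cantelli, the same bound holds almost surely for the actual number, for every rational $a\in[0,2)$. If $|\alpha|>a'>a$, then $\mathcal T_\alpha\cap B(0,R)$ is covered by the sets
$$\{x\in B(0,R):|h_r(x)|\ge a'L\text{ for all }r\le1/N\},\qquad N\ge2.$$
Each has upper box dimension at most $2-a^2/2$. This proves (c), the case α = 0 being trivial.

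For (b), let $\eta\le1/4$. Consider $z\in\Lambda_n$ and $z'\in\Lambda_m$ with $|m-n|\le2\eta n$ and $|z-z'|\le\ell:=2^{-(1-2\eta)n}$. For large $n$ there are at most $2^{6n}$ choices of $(z,m,z')$. Passing through $h_\ell(z)$ and $h_\ell(z')$ and using (F1) gives
$$\operatorname{Var}\big(h_{2^{-n}}(z)-h_{2^{-m}}(z')\big)\le C\eta n$$
for large $n$, with $C$ absolute. The probability that one of these differences exceeds $\varepsilon n/8$ in absolute value is at most $2^{6n+1}\exp(-\varepsilon^2n/(128C\eta))$. This is summable if η is small. We obtain $|h_\rho(y)-h_r(x)|\le\varepsilon L/4$, which gives both assertions if also $\eta\le\varepsilon/8$. ∎

Say that a measure ν is *$(m,\eta)$-spread at $(x,r)$* if, for every $y\in B(x,r^{1-\eta})$, there is a measure $\nu_y\le\nu$ carried by $B(y,r^{1+\eta})$ with
$$\nu_y(\mathbb C)=m,\qquad U(\nu_y)\le mL^2.$$

**Lemma 6.** Fix $\varepsilon\in(0,1)$, $a\in(-2,2)$ and $\lambda\in(0,1]$. There is $\eta>0$ such that the following hold for small $r=2^{-n}$.

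(a) $M$ is $(r^\varepsilon w(x,r),\eta)$-spread at $(x,r)$.

(b) Lebesgue measure restricted to
$$H(x,r)=\{u\in B(x,1):|h_{r^{1+\lambda}}(u)-h_r(x)-a\lambda L|\le\varepsilon L\}$$
is $(r^{2+\lambda a^2/2+\varepsilon},\eta)$-spread at $(x,r)$.

*Proof.* Choose $\eta\le\min(\lambda/4,\varepsilon/16)$ so that Lemma 5(b) holds with $(\varepsilon/2,2\eta)$ in place of $(\varepsilon,\eta)$. Put $\rho=r^{1+2\eta}$. For $|z|<1$ and $0<\delta\le1$, define
$$Y^v_\delta(z)=h_{\rho\delta}(v+\rho z)-h_\rho(v+\rho z),\qquad Y_\delta(z)=h_\delta(z)-h_1(z).$$
By (F1), the processes $Y^v$, $v\in5\rho\mathbb Z^2$, are independent copies of $Y$.

Suppose that $\mathbb P(Y\in\mathcal E_n)\ge1/2$ for large $n$, and call $v$ *good* if $Y^v\in\mathcal E_n$. The probability that some row of $n^2$ consecutive lattice points in $B(0,R+2)$ contains no good point is $O(\rho^{-2}2^{-n^2})$, which is summable. Also $r^{1+\eta}/\rho=2^{\eta n}\gg n^2$. So for small $r$, every disc $B(y,r^{1+\eta})$ with $y\in B(x,r^{1-\eta})$ contains a disc $B(v,\rho)$ with $v$ good. For $u$ in that disc, Lemma 5(b) gives
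$$|h_\rho(u)-h_r(x)|\le\varepsilon L/2,\qquad w(u,\rho)\ge r^{\varepsilon/2}w(x,r).\tag{5}$$
We apply this with two choices of $\mathcal E_n$.

(a) On $B(0,1)$, the measure $\widetilde M=e^{-\gamma h_1}M$ is the limit of $c_\delta\delta^{\gamma^2/2}e^{\gamma Y_\delta}dz$, so it is a function of $Y$. The same function of $Y^v$, pushed forward by $z\mapsto v+\rho z$, is $w(u,\rho)^{-1}M(du)$ on $B(v,\rho)$. Here we use $c_{\rho\delta}/c_\delta\to1$.

By (F2), for a large constant $K$ the event
$$\widetilde M\Big\{z:\int\Phi(z,\cdot)\,d\widetilde M\le K\Big\}\ge1/K$$
has probability at least $1/2$. Take this event as $\mathcal E_n$. By (4) and scaling, for good $v$ the measure $w(u,\rho)^{-1}M(du)$ dominates a measure μ on $B(v,\rho)$ of mass $1/K$ with
$$U(\mu)\le2K+K^{-1}\log(1/\rho).$$
Let $m=r^\varepsilon w(x,r)$ and $\nu_y=Km\mu$. For small $r$, (5) gives $\nu_y\le M$, and $U(\nu_y)\le m(2K^2+\log(1/\rho))\le mL^2$.

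(b) Put $\delta=r^{\lambda-2\eta}$, so that $\rho\delta=r^{1+\lambda}$. Let
$$S_\delta=\{z\in B(0,1):|Y_\delta(z)-a\log(1/\delta)|\le\tfrac\varepsilon8\log(1/\delta)\}.$$
By (F2) with parameter $|a|$ and the symmetry of $h$, the integral $\int_{B(0,1)}\delta^{a^2/2}e^{aY_\delta}dz$ converges in probability to a strictly positive limit. (For $a=0$ this is trivial.) By Gaussian tilting, the expected contribution of the complement of $S_\delta$ is at most $2\pi\delta^{\varepsilon^2/128}$, which tends to zero. On $S_\delta$ the integrand is at most $\delta^{-a^2/2-\varepsilon/4}$.

Hence, with probability tending to one, $S_\delta$ has area at least $\delta^{a^2/2+\varepsilon/2}$. Take this event as $\mathcal E_n$. For good $v$, the corresponding subset of $B(v,\rho)$ has area at least
$$\rho^2\delta^{a^2/2+\varepsilon/2}\ge m:=r^{2+\lambda a^2/2+\varepsilon}.$$
It lies in $H(x,r)$ by (5), since $\varepsilon/8+4\eta+\varepsilon/2\le\varepsilon$. Let $\nu_y$ be Lebesgue measure on a subset of area exactly $m$. Then (3) gives $U(\nu_y)\le mL^2$ for small $r$. ∎

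## 4. A lower bound for the clock at all times

**Lemma 7.** There is an absolute constant $c_0>0$ with the following property. Suppose that $\nu=M$ or $U(\nu)<\infty$, and that ν is $(m,\eta)$-spread at $(x,r)$. If $r$ is small enough in terms of η, then
$$P_x(A^\nu_{r^2}<c_0m)\le\exp(-r^{-\eta}).$$

*Proof.* Put $\rho=r^{1+\eta}$ and $2c_0=\int_0^1(2\pi t)^{-1}e^{-1/(2t)}dt$. For $y\in B(x,r^{1-\eta})$, (F5) gives $E_yA^{\nu_y}_{\rho^2}\ge2c_0m$. By (2) and the Paley–Zygmund inequality,
$$P_y(A^\nu_{\rho^2}\ge c_0m)\ge\frac{\big(E_yA^{\nu_y}_{\rho^2}\big)^2}{4E_y\big(A^{\nu_y}_{\rho^2}\big)^2}\ge\frac{2c_0m}{8C_1U(\nu_y)}\ge\frac c{L^2}.$$
The interval $[0,r^2]$ contains $\lfloor r^{-2\eta}\rfloor$ consecutive blocks of length $\rho^2$. The probability that $X$ leaves $B(x,r^{1-\eta})$ by time $r^2$ is at most $4\exp(-r^{-2\eta}/4)$. The Markov property at the start of each block therefore gives
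$$P_x(A^\nu_{r^2}<c_0m)\le(1-cL^{-2})^{\lfloor r^{-2\eta}\rfloor}+4\exp(-r^{-2\eta}/4).$$
This is at most $\exp(-r^{-\eta})$ for small $r$. ∎

Let $\sigma_R=R\wedge\inf\{t:|X_t|\ge R\}$. These times increase to infinity with $R$.

**Proposition 8.** Fix $R$ and $\varepsilon\in(0,1)$. Let $G(r_0)$ be the event that, whenever $0\le s<t\le\sigma_R$ and $r:=\sqrt{t-s}\le r_0$,
$$|X_t-X_s|\le rL,\qquad F_t-F_s\ge r^\varepsilon\max\{w(X_s,r),w(X_t,r)\}.\tag{6}$$
Then $P_x(G(r_0))\to1$ as $r_0\to0$, uniformly in admissible $x$. In particular, $P_x$-almost surely $G(r_0)$ holds for some $r_0>0$.

*Proof.* The first inequality follows from Lévy's modulus, uniformly in $x$ by translation invariance.

Apply Lemma 6(a) with $\varepsilon/3$, Lemma 7, and the Markov property at the left endpoint of each $n$-interval in $[0,R]$. For large $N$, outside an event of probability at most $\sum_{n\ge N}R4^n\exp(-2^{\eta n})$, every $n$-interval $I\subset[0,\sigma_R]$ with $n\ge N$ satisfies
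$$|F(I)|\ge c_02^{-n\varepsilon/3}w(x_I,2^{-n}).$$
The interval $[s,t]$ contains an $n$-interval $I$ with $r/4<2^{-n}\le r/2$. By the first inequality and Lemma 5(b),
$$w(x_I,2^{-n})\ge r^{\varepsilon/3}\max\{w(X_s,r),w(X_t,r)\}.$$
This proves the second inequality when $r_0$ is small enough. ∎

## 5. Proofs of Theorems 1, 3 and 4

In this section γ < 2. Put $\kappa=(2-\gamma)^2/4$. By Lemma 5(a), for small $r$,
$$r^9\le w(x,r)\le r^\kappa.\tag{7}$$

**Lemma 9.** For each $\varepsilon>0$, the following hold for small $r$.

(a) If $|x-y|=r$, then $D(x,y)^d\ge r^\varepsilon w(x,r)$.

(b) If $|x-y|\le rL$, then
$$D(x,y)^d\le W:=\sup_{0<\rho\le r}\rho^{-\varepsilon}\max\{w(x,\rho),w(y,\rho)\}.$$

*Proof.* The tails in (F3) are superpolynomial. So, for any fixed $\varepsilon'>0$, Borel–Cantelli lets us use (F3) with $K=2^{k\varepsilon'}$ at $O(4^k)$ deterministic points at scale $2^{-k}$, for all large $k$ at once.

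(a) Choose $k$ with $r/8<2^{-k}\le r/4$, and $z\in2^{-k}\mathbb Z^2$ with $|x-z|<2^{-k}$. Every path from $x$ to $y$ crosses the annulus about $z$ with radii $2^{-k}$ and $2^{1-k}$. Apply (F3) to its two boundary circles, and then Lemma 5(b).

(b) We use the usual chaining of rectangle crossings, as in [DG]. Let $\mathcal S_k$ be the family of closed squares of side $2^{-k}$ with corners in $2^{-k-1}\mathbb Z^2$. For $S\in\mathcal S_k$, choose a lengthwise crossing of each of its four halves: top, bottom, left and right. Their union $\Gamma_S\subset S$ is connected. It meets $\Gamma_{S'}$ for each quarter $S'$ of $S$, because a horizontal and a vertical crossing of $S'$ must intersect.

The length of such a crossing is controlled by (F3). For the rectangle $[0,1]\times[0,\frac12]$, take $V=(-1,2)\times(0,\frac12)$, and let $K_1,K_2$ be vertical segments with abscissae $-\frac12$ and $\frac32$. Using also Lemma 5(b), we can choose the crossings so that
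$$\operatorname{diam}_D\Gamma_S\le\big(2^{k\varepsilon/4}w(z,2^{-k})\big)^{1/d}\qquad\text{for all }z\in S,$$
for all large $k$ and all $S\in\mathcal S_k$ meeting $B(0,R+1)$.

Let $n$ be the largest integer with $2^{-n-1}\ge rL$. Some square of $\mathcal S_n$ contains both $x$ and $y$. Follow nested quarters from this square down to each of the two points. By continuity of $D$,
$$D(x,y)\le\sum_{z\in\{x,y\}}\sum_{k\ge n}\big(2^{k\varepsilon/4}w(z,2^{-k})\big)^{1/d}.$$
If $2^{-k}\le r$, then $w(z,2^{-k})\le2^{-k\varepsilon}W$. Otherwise $r<2^{-k}<4rL$, and Lemma 5(b) gives
$$w(z,2^{-k})\le r^{-\varepsilon/2}w(z,r)\le r^{\varepsilon/2}W\le2^{-k\varepsilon/2}W.$$
Hence $D(x,y)\le2W^{1/d}\sum_{k\ge n}2^{-k\varepsilon/(4d)}\le W^{1/d}$ for small $r$. ∎

In particular, (7) and Lemma 9(b) give, for sufficiently close points in a bounded set,
$$D(x,y)\le|x-y|^{\kappa/(2d)}.\tag{8}$$

**Proposition 10 (Hölder continuity).** Fix $\theta\in(0,1)$ and take $\varepsilon=\theta\kappa/2$ in Proposition 8. If $r_0$ is small enough in terms of $h,R,\theta$, then on $G(r_0)$,
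$$D(X_s,X_t)^d\le(F_t-F_s)^{1-\theta}\qquad(0\le s<t\le\sigma_R,\ t-s\le r_0^2).\tag{9}$$
Consequently $Z$ is $P_x$-almost surely locally Hölder continuous into $(\mathbb C,D)$, with every exponent less than $1/d$.

*Proof.* Put $r=\sqrt{t-s}$ and $\Delta=F_t-F_s$. For $\rho\le r$, both $[s,s+\rho^2]$ and $[t-\rho^2,t]$ lie in $[s,t]$. Applying (6) to these two intervals gives
$$w(z,\rho)\le\rho^{-\varepsilon}\Delta\qquad\text{for }z\in\{X_s,X_t\}.$$
Interpolating with the bound $w(z,\rho)\le\rho^\kappa$,
$$\rho^{-\varepsilon}w(z,\rho)\le\rho^{-\varepsilon}(\rho^{-\varepsilon}\Delta)^{1-\theta}\rho^{\kappa\theta}\le\Delta^{1-\theta}.$$
Since $|X_t-X_s|\le rL$, Lemma 9(b) gives (9). The last assertion follows because $F^{-1}$ is uniformly continuous on compact intervals. ∎

**Lemma 11 (occupation bound).** Let ν be a finite, compactly supported measure with $\nu(\mathcal B(y,s))\le Ks^p$ for all $y$ and $s$, where $p>0$. Then $U(\nu)<\infty$. Moreover, $P_x$-almost surely, for all $T$ and $\varepsilon>0$,
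$$\sup_y\int_0^T\mathbf 1\{X_t\in\mathcal B(y,s)\}\,dA^\nu_t\le s^{p-\varepsilon}\qquad\text{for all sufficiently small }s.$$

*Proof.* By (8), ν satisfies a Euclidean bound $\nu(B(z,\rho))\le K'\rho^c$, so $U(\nu)<\infty$. Also by (8), for large $n$ the support of ν can be covered by at most $2^{Cn}$ $D$-balls of radius $2^{-n}$. Enlarge their radii by a factor of three. Every $D$-ball of radius at most $2^{-n}$ that meets the support lies in one of the enlarged balls $V$.

By (3), $U(\nu|_V)\le C'n2^{-np}$. By (2), $E_x\exp\big(A_T^\mu/(2C_TU(\mu))\big)\le2$ for every nonzero μ with $U(\mu)<\infty$. Therefore
$$P_x\big(A_T^{\nu|_V}>n^32^{-np}\big)\le2e^{-c'n^2}.$$
A union bound over $V$ and Borel–Cantelli complete the proof. ∎

By (F4), the lemma applies to $M|_{B(0,R)}$ for every $R$ and every $p<d$. Changing variables by $u=F_t$, we obtain $P_x$-almost surely, for all $T$ and $\varepsilon>0$,
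$$\sup_y\operatorname{Leb}\{u\le T:Z_u\in\mathcal B(y,s)\}\le s^{d-\varepsilon}\qquad\text{for all sufficiently small }s.\tag{10}$$

### Proof of Theorem 1

We work on the event where the conclusion of Proposition 10 and (10) hold. The rest of the argument is deterministic.

(i) By countable stability we may assume $E\subset[0,T]$. Hölder continuity gives $\dim^DZ(E)\le d\dim E$.

For the converse we follow Kaufman's covering strategy. Fix $\varepsilon>0$ and cut time into intervals of length $\ell=s^{d+\varepsilon}$. For small $s$, Proposition 10 shows that each such interval in $[0,T+1]$ has an image of $D$-diameter at most $s$. If this image meets $\mathcal B(y,s)$, it lies in $\mathcal B(y,2s)$. By (10), this happens for at most $(2s)^{d-\varepsilon}/\ell\le s^{-3\varepsilon}$ intervals. Thus, for small $s$ and all $y$,
$$[0,T]\cap Z^{-1}(\mathcal B(y,s))\text{ is covered by at most }s^{-3\varepsilon}\text{ intervals of length }s^d.\tag{11}$$

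If $q>\dim_H^DZ(E)$, cover $Z(E)$ by arbitrarily small balls whose radii satisfy $\sum_is_i^q\le1$. Then (11) gives a cover of $E$ by small intervals $I$ with $\sum|I|^{(q+3\varepsilon)/d}\le1$. Hence $d\dim_HE\le\dim_H^DZ(E)$.

Applying (11) to covers by balls of equal radius gives
$$d\,\overline{\dim}_B\big([0,T]\cap Z^{-1}(A)\big)\le\overline{\dim}{}^D_BA$$
for every bounded set $A$. Applying this to the members of a countable cover of $Z(E)$ gives the inequality for packing dimension.

(ii) Let $A=Z(E)$ and $0<\varepsilon<\beta(b)/2$. Then $A$ is the union over $n$ of the sets
$$A_n=\{z\in A:\ |z|\le n,\ \ r^{\beta(a)+\varepsilon}\le w(z,r)\le r^{\beta(b)-\varepsilon}\text{ for all }r\le1/n\}.$$
By Lemma 9, sufficiently close points $y,z\in A_n$ satisfy
$$|y-z|^{\beta(a)+2\varepsilon}\le D(y,z)^d\le|y-z|^{\beta(b)-2\varepsilon}.$$
Using countable stability and letting $\varepsilon\to0$,
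$$\frac{d\dim A}{\beta(a)}\le\dim^DA\le\frac{d\dim A}{\beta(b)}.$$
By (i), the middle term equals $d\dim E$. ∎

### Proof of Theorem 3

By Theorem 1(i),
$$d\dim_HZ^{-1}(A)=\dim_H^D\big(A\cap X([0,\infty))\big).$$
This gives the upper bound.

For the lower bound, let $0<p<\dim_H^DA$. Frostman's lemma holds for Borel subsets of compact metric spaces ([Ho]; see also [Ma, Ch. 8]). Applied inside a large closed disc, it gives a nonzero finite measure ν on a compact subset of $A$ with $\nu(\mathcal B(y,s))\le Ks^p$.

By (F5), $P_x$-almost surely $A^\nu_T>0$ for some $T$. The measure $\int_0^T\delta_{X_t}\,dA_t^\nu$ is then nonzero and carried by $A\cap X([0,T])$. By Lemma 11 and the mass distribution principle, this set has $D$-Hausdorff dimension at least $p$. Let $p$ increase to $\dim^D_HA$ along a sequence. ∎

### Proof of Theorem 4

(i) The upper bound is Proposition 10. If $Z$ stays in $\mathcal B(Z_t,s)$ during $[t,t+u]$, then (10) gives $u\le s^{d-\varepsilon}$. Since ε is arbitrary, the lower bound follows.

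(ii) For small $s$, all the balls in question lie in $B(0,R+1)$, since $D$ is a length metric inducing the Euclidean topology. The Green function of this disc is at most $C_R\Phi$. By (F2), (F4) and (3),
$$E_y\tau\le C_RU(M|_{\mathcal B(y,s)})\le s^{d-\varepsilon}.$$

For the lower bound, use Propositions 8 and 10 with $R+1$ in place of $R$. Choose a small $r_0$ with $P_y(G(r_0))\ge1/2$ for all $y$. On this event, if $|y|\le R$, then (6) and (7) give $\sigma_{R+1}\ge r_0^2$ and $F_{r_0^2}\ge r_0^{10}$. Hence (9) gives
$$\tau\ge\min\{r_0^{10},s^{d/(1-\theta)}\}.$$
Taking θ small completes the proof. ∎

## 6. Proof of Theorem 2

### Lower bound and nonemptiness

We concatenate finite-scale estimates in a Cantor construction, a familiar device in multifractal analysis. In this way countably many events suffice for all α.

**Proposition 12.** $P_x$-almost surely, for every $\alpha\in[-2,2]$, every nonempty open time interval contains a nonempty compact set $\mathcal C$ such that $\dim_H\mathcal C\ge1-\alpha^2/4$ and
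$$h_r(X_t)/\log(1/r)\to\alpha\qquad\text{uniformly in }t\in\mathcal C.$$

*Proof.* For an $n$-interval $I$, put $g(I)=h_{2^{-n}}(x_I)/\log2$. Fix $T$, a rational $a\in(-2,2)$ and an integer $j\ge1$.

*Claim.* Almost surely, for all large $n$, with $k=\lceil n/j\rceil$, every $n$-interval $I\subset[0,T]$ contains at least $2^{k(2-a^2/2-1/j)}$ distinct $(n+k)$-intervals $I'$ satisfying
$$|g(I')-g(I)-ak|\le k/j.$$

To prove it, apply Lemmas 6(b) and 7 with $\lambda=1/j$, $\varepsilon=1/(4j^2)$ and $r=2^{-n}$. Use the Markov property at $\min I$ on the event $|x_I|\le R$, apply Borel–Cantelli, and let $R$ range over the integers. We find that for all large $n$, during every $n$-interval $I\subset[0,T]$, the path spends time at least $c_0r^{2+\lambda a^2/2+\varepsilon}$ in $H(x_I,r)$.

The number of $(n+k)$-intervals $I'\subset I$ containing such a time $t$ is therefore at least
$$c_04^k2^{-n\lambda a^2/2-n\varepsilon}\ge c_02^{k(2-a^2/2-1/(4j))}.$$
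By Lévy's modulus and Lemma 5(b), $g(I')$ differs from $h_{r^{1+\lambda}}(X_t)/\log2$ by $o(n)$, uniformly. Hence
$$|g(I')-g(I)-ak|\le n\varepsilon+2+o(n)\le k/j$$
for large $n$. This proves the claim.

Now work on the event that the claim holds for all $a$, $j$ and integer $T$. Given α and a time interval, which we may assume lies in $[0,T]$, choose rationals $a_j\in(-2,2)$ tending to α. Choose $N_1<N_2<\cdots$ so that the claim for $(a_j,j)$ holds for $n\ge N_j$. Start from an $n_0$-interval inside the given interval, with $n_0\ge N_1$. Define
$$j_i=\max\{j:N_j\le n_i\},\qquad k_i=\lceil n_i/j_i\rceil,\qquad n_{i+1}=n_i+k_i.$$
Then $j_i\to\infty$ and $n_{i+1}/n_i\to1$. In each retained $n_i$-interval, retain exactly
$$m_i=\big\lceil2^{k_i(2-a_{j_i}^2/2-1/j_i)}\big\rceil\ge1$$
of the $n_{i+1}$-intervals supplied by the claim. Let $\mathcal C$ be the resulting nonempty compact set.

Summing increments gives $g(I)=(\alpha+o(1))n_i$, uniformly over retained $n_i$-intervals. Since $n_{i+1}/n_i\to1$, Lévy's modulus and Lemma 5(b) give the asserted uniform convergence.

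Finally, split a unit mass equally among the retained children at each step. Each retained $n_i$-interval receives mass at most $2^{-n_i(2-\alpha^2/2-o(1))}$. An interval of length between $4^{-n_{i+1}}$ and $4^{-n_i}$ meets at most three $n_i$-intervals. The mass distribution principle gives $\dim_H\mathcal C\ge1-\alpha^2/4$. ∎

Take $\mathcal C\subset F^{-1}(J)$. Then $F(\mathcal C)$ is a nonempty subset of $J\cap Z^{-1}(\mathcal T_\alpha)$. By Proposition 8, for every $\varepsilon>0$ and all sufficiently close $s<t$ in $\mathcal C$,
$$F_t-F_s\ge(t-s)^{\beta(\alpha)/2+\varepsilon}.$$
This is a Hölder bound for $F^{-1}$ on $F(\mathcal C)$. Unless $\alpha=\gamma=2$, we have $\beta(\alpha)>0$, and so
$$\dim_HF(\mathcal C)\ge\frac{2-\alpha^2/2}{\beta(\alpha)}.$$
For γ = 2 and α < 2, the right side equals $(2+\alpha)/4$. The case $\alpha=\gamma=2$ is treated below.

### Upper bound for γ < 2

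By Theorem 1(ii) and Lemma 5(c), simultaneously for all α,
$$\dim_PZ^{-1}(\mathcal T_\alpha)\le\frac{\dim_P\mathcal T_\alpha}{\beta(\alpha)}\le\frac{2-\alpha^2/2}{\beta(\alpha)}.$$
Since $\dim_H\le\dim_P$, this proves Theorem 2 for γ < 2.

### The critical case

Let γ = 2. Fix rationals $b\in(-2,2)$ and $q\in((2+b)/4,1)$. Then
$$2q>b,\qquad q(4-2b)+b^2/2>2.\tag{12}$$
Put $\ell_n=n2^{-n}$ and $\xi_n(y)=h_{\ell_n}(y)-h_1(y)$, and define
$$\phi_n(y)=M(B(y,\ell_n))^q\,\mathbf 1\{\xi_n(y)\le b\log(1/\ell_n)\}.$$
By (F1) and (F2), the ratio $M(B(y,\ell_n))/w(y,\ell_n)$ has the law of $M(B(0,1))$ and is independent of $\xi_n(y)$. On the event in the indicator, $e^{2q\xi_n}\le e^{b\xi_n}\ell_n^{-(2q-b)b}$. Therefore
$$\mathbb E\big[e^{-2qh_1(y)}\phi_n(y)\big]\le C\ell_n^{4q-(2q-b)b-b^2/2}=C\ell_n^{q(4-2b)+b^2/2}.$$
Since $h_1$ is locally bounded, (12) shows that for almost every $h$ and every $R$,
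$$\sum_n4^n\int_{B(0,R)}\phi_n(y)\,dy<\infty.\tag{13}$$

Fix such an $h$, and an $N$-interval $I_0$ not containing 0. Countably many such intervals cover $(0,\infty)$. For an $n$-interval $I\subset I_0$ with $n>N$, let $y_I=X_{\min I-4^{-n}}$. Call $I$ *low* if $\xi_n(y_I)\le b\log(1/\ell_n)$.

We have $\int_{r^2}^{2r^2}p_t(y,z)\,dt\le1$. So the Markov property, (F5) and Jensen's inequality give
$$E_x\Big[\mathbf 1\{I\text{ is low}\}\Big(\int_I\mathbf 1\{X_t\in B(y_I,\ell_n)\}\,dF_t\Big)^q\ \Big|\ y_I\Big]\le\phi_n(y_I).$$
The densities of the variables $y_I$ are uniformly bounded, because $I_0$ is away from 0. By Lévy's modulus, $X(I)\subset B(y_I,\ell_n)$ for all these $I$ once $n$ is large. Summing over $I$ on the events $|y_I|<R$, using (13), and letting $R$ range over the integers, we obtain
$$\sum_{I\text{ low}}|F(I)|^q<\infty\qquad P_x\text{-almost surely},\tag{14}$$
where the sum runs over all generations $n>N$.

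*The case α = 2.* Suppose $t\in I_0$ and $\underline\alpha(X_t)<b$. By Lemma 5(b), $t$ lies in infinitely many low intervals. By (14), the image under $F$ of the set of such times is Lebesgue null. Let $b\uparrow2$ and use Lemma 5(a). It follows that $Z_u\in\mathcal T_2$ for Lebesgue-almost every $u$. Thus $J\cap Z^{-1}(\mathcal T_2)$ has dimension 1.

*The case α < 2.* Fix $m>N$. Say that an $n$-interval in $I_0$, with $n\ge m$, *survives* if it and all its ancestors of generation at least $m$ are low. Let $K_m$ be the compact set of times lying in a surviving $n$-interval for every $n\ge m$. By Lemma 5(b),
$$\{t\in I_0:\overline\alpha(X_t)<b\}\subset\bigcup_mK_m.$$
By (14), $F(K_m)$ is Lebesgue null. We bound its box dimension through its gaps, by the classical argument of Besicovitch and Taylor.

Let $\mathcal I$ be the family of maximal non-surviving intervals in $I_0$ of generation at least $m$. They cover $I_0\setminus K_m$, and their interiors avoid $K_m$. Each has generation $m$ or has a low parent. Hence $\sum_{I\in\mathcal I}|F(I)|^q<\infty$ by (14). For $\delta<1$, the δ-neighbourhood of $F(K_m)$ therefore has Lebesgue measure at most
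$$2\delta+\sum_{I\in\mathcal I}\min\{|F(I)|,2\delta\}\le C\delta^{1-q}.$$
Thus $\overline{\dim}_BF(K_m)\le q$, and consequently
$$\dim_PZ^{-1}(\{\overline\alpha<b\})\le q.$$
This holds simultaneously for all the rational pairs $(b,q)$ considered. Letting $b\downarrow\alpha$ and $q\downarrow(2+\alpha)/4$ gives the upper bound for every $\alpha\in[-2,2)$. This completes the proof of Theorem 2. ∎
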